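\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\R{{\mathbb{R}}}
\renewcommand\S{{\mathbb{S}}}
\newcommand\eps{\varepsilon}
\newcommand\CC{{\mathcal{C}}}
\newcommand\DD{{\mathcal{D}}}
\newcommand\EE{{\mathcal{E}}}
\newcommand\FF{{\mathcal{F}}}
\newcommand\MM{{\mathcal{M}}}

\title{Rigidity of Landau's self-similar jet\\ at high Reynolds numbers\footnote{
{\it Keywords:\/} steady Navier--Stokes equations, Landau solutions, far-field asymptotics,
point singularities, Liouville theorem, Schlichting jet, entropy method.\hfill\break
{\it 2020 Mathematics subject classification:\/} 76D05, 35Q30, 76D25, 35B53}}
\author{Claude}
\date{Autonomous unpublished manuscript}

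\begin{document}

\maketitle

\begin{abstract}
\v Sver\'ak conjectured that every steady Navier--Stokes flow in $\R^3\setminus\{0\}$ bounded by
$C/|x|$ is a Landau solution. We prove this for axisymmetric jets at high Reynolds number:
if the vorticity and its scaling derivatives are bounded by given, arbitrarily large, multiples of
Landau's vorticity, and the net force is large enough, then the flow is a Landau solution.
No closeness to that solution and no sign condition are assumed.
We deduce the far-field profile of such jets in exterior domains.
\end{abstract}

\section{Introduction}

This paper deals with the steady Navier--Stokes system in the punctured space,
\begin{equation}
\label{SNS}
\begin{cases}
-\Delta u+u\cdot\nabla u+\nabla p=0\\
\nabla\cdot u=0,
\end{cases}
\qquad x\in\R^3\setminus\{0\},
\end{equation}
and with its smooth solutions that satisfy, for some constant $C_*$, the scale-invariant bound
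\begin{equation}
\label{crit}
|u(x)|\le C_*|x|^{-1}.
\end{equation}
These solutions appear when one zooms in on a point singularity of a steady flow, or zooms out from
a flow in an exterior domain, whenever the velocity is of size $|x|^{-1}$.
Classifying them gives the leading term of such flows.

\medskip
The only known examples are the self-similar jets $U^b$ of Landau \cite{Lan}. They are homogeneous of
degree~$-1$ and are indexed by the force $b\in\R^3$ acting at the origin.
There is no other homogeneous solution: see \cite{TX}, \cite{CK} for the axisymmetric case and
\v Sver\'ak \cite{Sve} for the general one.
\v Sver\'ak conjectured that homogeneity can be dispensed with, that is, that every solution
of \eqref{SNS}--\eqref{crit} is a Landau solution (see \cite[Conjecture~1.4]{MT}).

For the evolution problem, Brandolese \cite{Bra} expressed the far field of small self-similar solutions
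in terms of their initial datum. The conjecture predicts a law of the same kind for steady flows of any size:
the net force alone should determine the leading term.
This is a theorem when $C_*$ is small, by the work of Korolev and \v Sver\'ak \cite{KS} and of
Miura and Tsai \cite{MT}. See also \cite{NP}, and \cite{JS} for finer asymptotics around small Landau solutions.

Much less is known for large flows.
Kwon and Tsai \cite{KT} studied whether axisymmetric discretely self-similar solutions can bifurcate
from Landau's family, and found numerical evidence that they do not.
Rigidity among rotated self-similar flows is studied by Shi and Zhang \cite{SZ}.
In dimension four and higher the problem was solved without smallness in \cite{BGLWX}, but in those dimensions
the only solution is zero.

The main purpose of this paper is to prove the conjecture for axisymmetric jets in the regime opposite to
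that of \cite{KS} and \cite{MT}, namely for large $|b|$.
There $U^b$ is a thin and fast jet, of aperture $|b|^{-1/2}$ and speed $|b|/|x|$, and $|b|^{1/2}$ plays
the role of a Reynolds number.
The flows that we consider have at most this order of aperture and speed.
Their shape is left free: it may differ from Landau's by an arbitrarily large factor, contain backflow,
and change from one scale to the next.
We show that the equations force it to be exactly Landau's.

On the way we prove that Schlichting's round jet \cite{Sch} is a global attractor for the
boundary layer equations of an axisymmetric jet, with an explicit rate.

\section{Main results and methods}
\label{sec2}

\subsection{Notations and Landau solutions}

We write $x=(x_1,x_2,z)$, $r=(x_1^2+x_2^2)^{1/2}$, $R=|x|$, and denote by $(e_r,e_\theta,e_z)$ the cylindrical frame.
A flow is \emph{axisymmetric\/} if its components $u^r,u^\theta,u^z$ in this frame depend only on $(r,z)$.
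A variable used as a subscript denotes a partial derivative.
The vorticity is $\omega=\nabla\times u$, and the \emph{net force\/} is
\[
b=\int_{|x|=R}\bigl(u\otimes u+p\,{\rm Id}-\nabla u-(\nabla u)^T\bigr)\frac{x}{|x|}\,dS.
\]
It does not depend on $R$. We recall that a solution of \eqref{SNS}--\eqref{crit} satisfies
$\nabla^k u=\mathcal O(|x|^{-1-k})$ for all $k$, and
\begin{equation}
\label{dirac}
-\Delta u+\nabla\cdot(u\otimes u)+\nabla p=b\,\delta_0\qquad\hbox{in $\mathcal D'(\R^3)$}
\end{equation}
(see \cite{ST} and \cite[Lemma 2.3]{MT}).

For $A>1$, let
\begin{equation}
\label{landau}
\phi_A=\frac{2}{AR-z},\qquad \eta_A=\frac{4(A^2-1)}{(AR-z)^3}.
\end{equation}
The Landau solution $U^b$ is the flow without swirl whose Stokes stream function is $r^2\phi_A$.
Its vorticity is $\Omega^b=r\eta_Ae_\theta$, and its net force is $b=\beta(A)e_z$, where
\[
\beta(A)=16\pi\Bigl(A+\frac{A^2}{2}\log\frac{A-1}{A+1}+\frac{4A}{3(A^2-1)}\Bigr).
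\]
The function $\beta$ decreases from $\infty$ to $0$, and $(A-1)\beta(A)\to32\pi/3$ as $A\to1$.

The result that we wish to extend to large flows is the following.

\begin{theorem}[see \cite{KS}, \cite{MT}]
\label{theoKS}
If $C_*$ is small enough, every solution of \eqref{SNS}--\eqref{crit} coincides with $U^b$, where $b$ is its net force.
\end{theorem}

\subsection{Main results}

We measure a flow against the Landau solution having the same net force.

\begin{theorem}
\label{theomain}
Let $(C_j)_{j\ge0}$ be any sequence of positive numbers. There exists $b_0>0$, depending only on this sequence,
with the following property.
Let $u$ be an axisymmetric solution of \eqref{SNS} satisfying \eqref{crit} for some $C_*$.
Assume that its net force satisfies $|b|\ge b_0$ and that
\begin{equation}
\label{dom}
\bigl|(x\cdot\nabla)^j\omega(x)\bigr|\le C_j\,|\Omega^b(x)|,\qquad j=0,1,2,\ldots
\end{equation}
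Then $u=U^b$.
\end{theorem}

This gives the asymptotic profile of large jets, at infinity and at a point singularity.

\begin{theorem}
\label{theoas}
Let $(C_j)$ and $b_0$ be as above. Let $u$ be a smooth axisymmetric steady Navier--Stokes flow
in $\{|x|>R_0\}$ (respectively, in $\{0<|x|<R_0\}$), with net force $|b|\ge b_0$, satisfying \eqref{crit} and \eqref{dom}
in this region. Then
\[
u(x)=U^b(x)+o\bigl(|x|^{-1}\bigr),\qquad\hbox{as $|x|\to\infty$ (respectively, as $x\to0$)}.
\]
\end{theorem}

Condition \eqref{dom} is a quantitative form of \eqref{crit}.
Indeed, by Lemma~\ref{noswirl} below, the vorticity of an axisymmetric solution of \eqref{SNS}--\eqref{crit}
vanishes on the axis, so that $(x\cdot\nabla)^j\omega=\mathcal O(rR^{-3})$.
Hence \emph{every\/} such solution with $b\ne0$ satisfies \eqref{dom} for some sequence $(C_j)$.
For these flows, \v Sver\'ak's conjecture says that $b_0$ can be taken arbitrarily small, whatever the sequence.
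Theorem~\ref{theomain} says that, as the Reynolds number grows, the region where $U^b$ is the only solution
eventually contains any given bounded set of relative vorticities.
Notice that $u$ is not assumed to be invariant under any dilation.

We do not prove the full conjecture. Our theorems do not cover flows without axial symmetry,
nor forces that are small compared with the constants $C_j$, and in particular the case $b=0$.
The threshold $b_0$ comes from a compactness argument and is not explicit.

\subsection{Main methods}

The proof relies on two ingredients.

\begin{enumerate}
\item
The first one is an \emph{entropy method\/} for the boundary layer equations that govern the core of the jet
as $|b|\to\infty$.
Let $w$ be the axial velocity. The dissipation of $\int w^{5/2}$ is bounded from below, in terms of the momentum $\int w^2$,
by a Gagliardo--Nirenberg inequality in the cross-section. This inequality belongs to the family whose
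best constants were found by Del Pino and Dolbeault \cite{DD}, and its extremal turns out to be Schlichting's profile.
We get a sharp upper bound for $\int w^{5/2}$.
An exact law for the first moment of the momentum with respect to the stream function gives the matching lower bound.
This step is global: it shows that a flow satisfying \eqref{dom} is close to $U^b$ in its core.

The scheme is inspired by the entropy methods for nonlinear diffusions \cite{CT}, \cite{DD}, and by the proof of the
global stability of the Oseen vortex by Gallay and Wayne \cite{GW}.
For plane boundary layers along a wall, convergence to self-similar profiles goes back to Serrin \cite{Ser},
who used a comparison principle.

\item
The second ingredient is an exact \emph{cancellation\/} in the full equations linearized at $U^b$.
By \eqref{landau}, the quotient $\eta_A/\phi_A^3$ is constant. In other words, viewed in $\R^5$,
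the potential of Landau's jet solves the Lane--Emden equation $-\Delta\phi_A=\frac12(A^2-1)\phi_A^3$.
We take as unknown the relative variation of this quotient.
The linearized equation, of order four, then splits into two equations of order two with a skew-symmetric coupling.
Testing against a streamwise derivative, in the spirit of the positivity estimate of Guo and Nguyen \cite{GN},
we obtain an inequality that is uniform as $|b|\to\infty$. It turns closeness into equality.
\end{enumerate}

The paper is organized as follows. In Section~\ref{sec3} we write the equations relative to Landau's solution.
Section~\ref{sec4} treats the boundary layer limit and Section~\ref{sec5} the linearized equations.
The two theorems are proved in Section~\ref{sec6}.

\section{The equations relative to Landau's solution}
\label{sec3}

We first remove the swirl, by an argument taken from \cite{KNSS}.

\begin{lemma}
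\label{noswirl}
An axisymmetric solution of \eqref{SNS}--\eqref{crit} satisfies $u^\theta=0$.
\end{lemma}

\begin{proof}
The function $\Gamma=ru^\theta$ solves $u\cdot\nabla\Gamma=\Delta\Gamma-\frac2r\Gamma_r$, and $|\Gamma|\le C_*r/R$.
Assume that $\sup|\Gamma|>0$. Take a maximizing sequence of points and rescale $u$ so that they lie on the unit sphere.
A subsequence converges to a solution for which $|\Gamma|$ attains its positive supremum, necessarily off the axis.
By the strong maximum principle this $\Gamma$ is constant, contradicting $|\Gamma|\le C_*r/R$.
\end{proof}

The Stokes stream function of $u$ is constant on each half of the axis. Its gradient is bounded by $C_*r/R$,
so the two constants agree, and we take them to be zero. Writing it as $r^2\phi$, we have
\[
u^r=-r\phi_z,\qquad u^z=2\phi+r\phi_r,\qquad \omega=r\eta\,e_\theta .
\]
As usual, we regard $\phi$ and $\eta$ as smooth functions on $\R^5\setminus\{0\}$, radial in the first four variables.
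Denoting by $\Delta_5=\partial_r^2+\frac3r\partial_r+\partial_z^2$ the Laplacian of $\R^5$, we have
\begin{equation}
\label{5D}
-\Delta_5\phi=\eta,\qquad u\cdot\nabla\eta=\Delta_5\eta .
\end{equation}
Moreover $(x\cdot\nabla)^j\phi=\mathcal O(R^{-1})$ and $(x\cdot\nabla)^j\eta=\mathcal O(R^{-3})$.
A harmonic function on $\R^5\setminus\{0\}$ which is $\mathcal O(R^{-1})$ vanishes.
Therefore any function which is $\mathcal O(R^{-1})$, and whose Laplacian is $\mathcal O(R^{-3})$,
is the Newtonian potential of minus its Laplacian.

\medskip
Let $s=\log R$ and $\tau=z/R\in[-1,1]$. Set $f=r^2\phi/R$ and $q=R^3\eta$.
The radial and polar components of $u$ are $-f_\tau/R$ and $-(f+f_s)/r$, and \eqref{5D} becomes
\begin{subequations}
\begin{gather}
q=-f_{\tau\tau}-\frac{f_{ss}+f_s}{1-\tau^2},\label{fq1}\\
q_{ss}-3q_s+(1-\tau^2)q_{\tau\tau}-4\tau q_\tau=-f_\tau(q_s-3q)+(f+f_s)q_\tau .\label{fq2}
\end{gather}
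\end{subequations}
The net force of an axisymmetric flow is parallel to $e_z$. It can be computed without the pressure.

\begin{lemma}
\label{lemforce}
Let $b=\beta e_z$. For any $\kappa\in C_c^\infty(\R)$ with $\int\kappa(s)\,ds=1$,
\begin{equation}
\label{force}
\frac{\beta}{2\pi}=\iint\Bigl[\kappa\tau f_\tau^2-\frac{\kappa\tau(f+f_s)^2}{2(1-\tau^2)}
-\frac{\kappa+\kappa'}{2}f_\tau(f+f_s)+\frac{3\kappa+\kappa'}{2}(1-\tau^2)q\Bigr]\,d\tau\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(s)=\int_s^\infty\kappa$, and let $X$ be the divergence-free field with stream function $r^2\zeta/2$.
It is compactly supported and equal to $e_z$ near the origin. By \eqref{dirac},
\[
\beta=-\int u\otimes u:\nabla X\,dx+\int\omega\cdot(\nabla\times X)\,dx.
\]
The radial and polar components of $X$ are $\tau\zeta$ and $-\sqrt{1-\tau^2}\,(\zeta-\kappa/2)$.
Hence $-R^3u\otimes u:\nabla X$ is the sum of the first three terms in the bracket.
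As $\nabla\times X=-\frac r2\Delta_5\zeta\,e_\theta$ and $R^2\Delta_5\zeta=-(\kappa'+3\kappa)$,
the last term is $R^3\omega\cdot(\nabla\times X)$. Finally, $dx=2\pi R^3\,d\tau\,ds$.
\end{proof}

From now on we fix the sequence $(C_j)$, and we take $1<A\le2$.
We denote by $\CC(A)$ the set of axisymmetric solutions of \eqref{SNS}--\eqref{crit}, for any $C_*$,
that have net force $b=\beta(A)e_z$ and satisfy \eqref{dom}. This set is invariant under scaling,
that is, under translations in $s$.
The letter $C$ will denote constants that may depend on $(C_j)$, but \emph{not on $A$, nor on $u\in\CC(A)$}.

We introduce the notations
\begin{equation*}
\eps=A-1,\quad y=A-\tau,\quad Y=\frac y\eps,\qquad
n=\frac{1-\tau^2}{y},\quad a=\frac{2(A^2-1)}{y^2},\quad d=\frac{2n}{y},
\end{equation*}
and the operators
\[
L_\ell=(1-\tau^2)\partial_\tau^2+(\ell n-4\tau)\partial_\tau .
\]
Thus $L_0$ is the Laplacian of $\S^4$ acting on functions of $\tau$.
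The following elementary relations will be used throughout:
\begin{equation}
\label{elem}
\begin{gathered}
2+a+d=\frac{4A}{y},\qquad n=A+\tau-\frac{ay}{2},\qquad 2n_\tau=2-a,\qquad ay=\frac{2(A+1)}{Y},\\
0\le n\le2,\qquad 1\le Y\le\frac3\eps,\qquad \int_{-1}^1a\,d\tau=4 .
\end{gathered}
\end{equation}
The core of the jet is the region where $Y$ is of order one.

For Landau's solution, $f=2n$ and $q=2a/y$. For $u\in\CC(A)$ we set
\[
G=1+g=\frac{\phi}{\phi_A},\qquad H=1+h=\frac{\eta}{\eta_A},
\]
so that $f=2nG$ and $q=2aH/y$. In these unknowns, \eqref{5D} reads
\begin{subequations}
\begin{gather}
-L_2G-G_{ss}-G_s+aG=aH,\label{eqG}\\
L_6H+H_{ss}-3H_s+3(2-a+d)H=-f_\tau(H_s-3H)+(f+f_s)\Bigl(H_\tau+\frac{3H}{y}\Bigr).\label{eqH}
\end{gather}
\end{subequations}
Our goal is to prove that $h=0$ when $\eps$ is small.
The next lemma shows that $g$ is mainly determined by the values of $h$ in the core.

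\begin{lemma}
\label{barrier}
For $0<\lambda<1$ we have $\;\sup|g|\le\dfrac{9}{1-\lambda}\,\sup\bigl(Y^{-\lambda}|h|\bigr)$.
\end{lemma}

\begin{proof}
Let $l=1-\lambda$. Using \eqref{elem} and $(l+3)(A+\tau)-4\tau\ge3A-\tau\ge2$, we get
\[
L_2Y^{-l}=\frac{lY^{-l}}{y}\bigl[(l+3)n-4\tau\bigr]\ge lY^{-l}\Bigl(\frac2y-2a\Bigr).
\]
Hence $B=(9-3Y^{-l})/l$ satisfies $(-L_2+a)B\ge6Y^{-l}/y\ge aY^\lambda$, that is,
$-\Delta_5(B\phi_A)\ge Y^\lambda\eta_A$.
Since $g\phi_A$ is the Newtonian potential of $h\eta_A$, the result follows from the positivity of the kernel.
\end{proof}

The natural transverse variable is $t=\log Y$, for which $\partial_t=-y\partial_\tau$.
It ranges over $[0,T]$, where $T=\log\frac{A+1}{A-1}>1$.
We denote by $|\cdot|_j$ the $C^j$ norm in the variables $(s,t)$ on the strip $\Sigma=\R\times[0,T]$.
The functions $y$, $\tau$, $Y^{-1}$, $ay$ and
\begin{equation}
\label{nt}
n=(A+1)(1-e^{-t})(1-e^{t-T})
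\end{equation}
are bounded in all these norms, uniformly in $A$.

\begin{lemma}
\label{smooth}
For each $j$ there is a constant $C$ such that $|G|_j+|H|_j\le C$ for all $u\in\CC(A)$.
\end{lemma}

\begin{proof}
We have $(x\cdot\nabla)^j\omega=\bigl((\partial_s-2)^jH\bigr)\Omega^b$. So \eqref{dom} bounds each $\partial_s^jH$.
Since $\phi_A\partial_s^jG$ is the Newtonian potential of $\eta_A\partial_s^jH$, and $\phi_A$ that of $\eta_A$,
we also have $\sup|\partial_s^jG|\le\sup|\partial_s^jH|$.

Now fix $s$ and regard \eqref{eqG}--\eqref{eqH} as elliptic equations on $\S^4$, the $s$-derivatives being source terms.
With $\nabla$ the gradient of $\S^4$, we have $n\partial_\tau=-\nabla\log y\cdot\nabla$ and $d=2|\nabla\log y|^2$. Moreover
\[
f_\tau=(2-a)G+2nG_\tau,\qquad (f+f_s)\Bigl(H_\tau+\frac{3H}y\Bigr)=(G+G_s)(2nH_\tau+3dH).
\]
Let $y_0$ be the value of $y$ at some point of $\S^4$, and dilate to unit size the ball of radius $\sqrt{y_0}/2$ around this point.
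As $|\nabla y|^2\le2y$, on the dilated ball $y/y_0$ is bounded from below, and $y/y_0$, $y_0a$, $y_0d$ are bounded in every $C^k$.
After multiplication by $y_0$, both equations are uniformly elliptic there.

Interior $W^{2,p}$ estimates for \eqref{eqG} bound every $\partial_s^jG$ in $C^{1,1/2}$.
Thus the coefficients of \eqref{eqH} and their $s$-derivatives are bounded, and by induction on $j$
every $\partial_s^jH$ is bounded in $C^{1,1/2}$.
Applying Schauder estimates to the two equations in turn, we bound all these functions in every $C^k$.

It remains to return to the variable $t$. Away from the poles, $y\partial_\tau$ is a vector field with uniformly smooth
coefficients in the dilated variables. Near a pole, we use that a smooth radial function is a smooth function
of the squared distance, with $C^k$ norm controlled by its original $C^{2k}$ norm \cite{Whi}.
\end{proof}

\section{Global attraction to Schlichting's jet}
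\label{sec4}

In similarity variables, the boundary layer equations of a round jet are
\begin{equation}
\label{BL}
w(w_s-w)-(\psi+\psi_s)w_\xi=2(\xi w_\xi)_\xi,\qquad \psi(s,\xi)=\int_0^\xi w(s,\xi')\,d\xi',\qquad\xi\ge0 .
\end{equation}
Here $\xi$ is a multiple of $r^2/z^2$, while $w$ and $\psi$ are the profiles of the axial velocity and of the stream function.
The momentum is $M=\int_0^\infty w^2\,d\xi$. If $M\neq0$, the symmetry $w\mapsto\mu w(s,\mu\xi)$ allows us to
assume that $M=16/3$. Schlichting's jet is then the stationary solution
\begin{equation}
\label{schl}
w=\frac{4}{(1+\xi)^2},\qquad\psi=\frac{4\xi}{1+\xi},
\end{equation}
for which $\sqrt w=2-\psi/2$.

We will use the case $d=2$, $p=5/3$ of \cite[Theorem 1]{DD}: the best constant in the inequality
$\|v\|_{10/3}\le K\|\nabla v\|_2^{1/5}\|v\|_{8/3}^{4/5}$ on $\R^2$ is attained by $v=(1+|x|^2)^{-3/2}$.
We restrict it to functions of $\xi=|x|^2$. For $v=4^{3/4}(1+\xi)^{-3/2}$ one has $\int v^{10/3}d\xi=8$,
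$\int v^{8/3}d\xi=16/3$ and $\int\xi v_\xi^2\,d\xi=3/2$. Hence the inequality reads
\begin{equation}
\label{GNS}
\int_0^\infty\xi v_\xi^2\,d\xi\ge\frac49\,\Bigl(\int_0^\infty v^{10/3}\,d\xi\Bigr)^3\Bigl(\int_0^\infty v^{8/3}\,d\xi\Bigr)^{-3},
\qquad v\ge0,\quad v\not\equiv0 .
\end{equation}

\begin{proposition}
\label{propBL}
Let $w$ be a smooth solution of \eqref{BL} for $s\ge s_0$ such that, for some $K$,
\begin{equation}
\label{decw}
|w|+|w_s|+(1+\xi)|w_\xi|\le K(1+\xi)^{-2}.
\end{equation}
Then $w\ge0$ and $M$ is constant. If $M=16/3$ and $I(s)=\int_0^\infty\psi w^2\,d\xi$, then for $s\ge s_0+1$,
\begin{equation}
\label{rate}
\int_0^\infty\Bigl(\sqrt w-\bigl(2-\tfrac\psi2\bigr)_+\Bigr)^2w^{3/2}\,d\xi\le\Bigl(8+\frac34I(s_0)\Bigr)e^{-(s-s_0)} .
\end{equation}
If moreover \eqref{BL} and \eqref{decw} hold for all $s\in\R$, then $w$ is given by \eqref{schl}.
\end{proposition}

\begin{proof}
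Let $F$ be of class $C^2$ on the range of $w$, with $F(0)=0$. Multiplying \eqref{BL} by $F'(w)$ we get
\begin{equation}
\label{locF}
(wF)_s-\bigl((\psi+\psi_s)F+2\xi F'w_\xi\bigr)_\xi=w^2F'-wF-2\xi F''w_\xi^2 ,
\end{equation}
where $F$, $F'$, $F''$ are evaluated at $w$. The flux vanishes at $\xi=0$ and at infinity, so that
\begin{equation}
\label{intF}
\frac{d}{ds}\int wF\,d\xi=\int(w^2F'-wF)\,d\xi-2\int\xi F''w_\xi^2\,d\xi .
\end{equation}
The choice $F=w$ shows that $M$ is constant.
The choice $F=w_-^3$ gives $\frac d{ds}\int w_-^4\ge2\int w_-^4$.
As $\int w_-^4$ remains bounded when $s\to\infty$, it vanishes. Thus $w\ge0$.

Assume now that $M=16/3$. We multiply \eqref{locF}, with $F=w$, by $\psi$ and integrate by parts:
\[
I'=\int\psi_sw^2-\int w\bigl((\psi+\psi_s)w+2\xi w_\xi\bigr)=M-I .
\]
Therefore
\begin{equation}
\label{mom}
I(s)-M\le I(s_0)e^{-(s-s_0)}.
\end{equation}

Next, let $E=\int w^{5/2}d\xi>0$. For $\mu>0$ take $F=(w+\mu)^{3/2}-\mu^{3/2}$ in \eqref{intF}.
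The last term equals $-\frac83\int\xi v_\xi^2$, with $v=(w+\mu)^{3/4}-\mu^{3/4}$.
We apply \eqref{GNS}, integrate in $s$ and let $\mu\to0$ by dominated convergence. This gives
\[
E'\le\frac E2-\frac{32}{27}\,\frac{E^3}{M^3}=\frac E2-\frac{E^3}{128},
\]
that is, $(64E^{-2})'\ge1-64E^{-2}$. Hence, for $s\ge s_0+1$,
\begin{equation}
\label{upE}
E(s)\le8\bigl(1-e^{-(s-s_0)}\bigr)^{-1/2}\le8+8e^{-(s-s_0)}.
\end{equation}

To bound $E$ from below, put $v=\sqrt w$ and $v_*=(2-\psi/2)_+$. Then
\[
(v-v_*)^2v\le(v-v_*)^2\Bigl(v+\frac{v_*}2\Bigr)=v^3-\frac32v_*v^2+\frac12v_*^3
\le v^3-\frac32\Bigl(2-\frac\psi2\Bigr)v^2+\frac12v_*^3 .
\]
We integrate against $w\,d\xi=d\psi$. Since $\int v_*^3\,d\psi\le\int_0^4(2-\psi/2)^3d\psi=8$,
the left-hand side of \eqref{rate} is at most
\[
E-3M+\frac34I+4=(E-8)+\frac34(I-M).
\]
So \eqref{rate} follows from \eqref{mom} and \eqref{upE}.

If $w$ is defined for all $s$, we let $s_0\to-\infty$, observing that $I$ is bounded.
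For each $s$ we find $\sqrt w=2-\psi/2$ on the nonempty set $\{w>0\}$.
Thus $w$ is decreasing on each component of this set, and by continuity such a component must contain $\xi=0$.
There $\psi$ solves $\psi_\xi=(2-\psi/2)^2$ with $\psi(0)=0$. This gives \eqref{schl}, and the component is all of $[0,\infty)$.
\end{proof}

We now return to the Navier--Stokes equations. For $u\in\CC(A)$ we measure the distance to Landau's solution by
\begin{equation}
\label{delta}
\delta=\delta(u)=\sup_\Sigma\,Y^{-3/2}|h| .
\end{equation}

\begin{proposition}
\label{propclose}
We have $\;\sup\{\delta(u):u\in\CC(A)\}\to0$ as $A\to1$.
\end{proposition}

\begin{proof}
Otherwise there are $\delta_0>0$, a sequence $\eps\to0$, and corresponding solutions and points of $\Sigma$
where $Y^{-3/2}|h|\ge\delta_0$.
As $h$ is bounded, $Y$ is bounded at these points, and by scaling we can assume that they lie on $\{s=0\}$.

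Let $\xi=Y-1=(1-\tau)/\eps$. By Lemma~\ref{smooth}, along a subsequence, $f\to\psi$ and $H\to H_\infty$
in $C^\infty_{\rm loc}(\R\times[0,\infty))$, with $\psi=0$ at $\xi=0$. Let $w=\psi_\xi$. Since $f_t$ is bounded,
$|f_\xi|\le C/Y$, and $w\to0$ as $\xi\to\infty$.
Multiply \eqref{fq1} by $\eps^2$. As $(f_{ss}+f_s)/(1-\tau^2)=2(G_{ss}+G_s)/y$, we obtain
\[
-w_\xi=\lim\eps^2q=\frac{8H_\infty}{(1+\xi)^3}.
\]
Hence $\partial_s^i\partial_\xi^jw=\mathcal O\bigl((1+\xi)^{-2-j}\bigr)$ for all $i,j$, uniformly in $s$.
Multiplying \eqref{fq2} by $\eps^3$ and passing to the limit, we get
\[
2\xi w_{\xi\xi\xi}+4w_{\xi\xi}=w(w_{s\xi}-3w_\xi)-(\psi+\psi_s)w_{\xi\xi}.
\]
This is the $\xi$-derivative of \eqref{BL}. All the terms of \eqref{BL} vanish at infinity, so $w$ solves \eqref{BL} for all $s\in\R$.

To compute $M$, multiply \eqref{force} by $\eps$. The left-hand side tends to $16/3$.
The first term on the right is $\iint\kappa\tau f_\xi^2\,d\xi\,ds$, which tends to $M$ by dominated convergence.
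The other terms are bounded by $C\eps\int(y^{-1}+a)\,d\tau\le C\eps\log(3/\eps)$.
Thus $M=16/3$, and Proposition~\ref{propBL} gives $w=4(1+\xi)^{-2}$.
This means that $H_\infty=1$, a contradiction.
\end{proof}

\section{A cancellation in the linearized equations}
\label{sec5}

Let $k=2ng$, so that $f=2n+k$. We introduce the new unknowns
\begin{equation}
\label{chie}
\chi=h-3g,\qquad e=a\chi+\frac{4A}{y}(g+g_s),
\end{equation}
and the quadratic expression
\begin{equation}
\label{defN}
N=k_\tau(h_s-3h)-(k+k_s)\Bigl(h_\tau+\frac{3h}{y}\Bigr).
\end{equation}
We also set $\MM=-L_0-\partial_s^2-\partial_s+2$ and
\[
m=ad=\frac{4(A^2-1)(1-\tau^2)}{y^4},\qquad\hbox{so that}\qquad mL_4\chi=\bigl(m(1-\tau^2)\chi_\tau\bigr)_\tau .
\]

\begin{lemma}
\label{system}
We have
\begin{subequations}
\begin{gather}
-L_4\chi-\chi_{ss}+(1+a)\chi_s+3e=N,\label{eqchi}\\
\MM e-m\chi_s=aN.\label{eqe}
\end{gather}
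\end{subequations}
\end{lemma}

\begin{proof}
Inserting $H=1+h$ and $f=2n+k$ in \eqref{eqH}, and using $2n_\tau=2-a$, we find
\[
-L_4h-h_{ss}+(1+a)h_s+3\bigl[2ng_\tau+(2-a)g+d(g+g_s)\bigr]=N .
\]
We replace $h$ by $\chi+3g$. The terms containing $g$ add up to three times
\[
(-L_2g-g_{ss}-g_s)+(2+a+d)g_s+(2-a+d)g .
\]
By \eqref{eqG}, the first parenthesis equals $a(h-g)=a\chi+2ag$.
The sum is then $a\chi+(2+a+d)(g+g_s)$, which is $e$ by \eqref{elem}. This proves \eqref{eqchi}.

Next, $-\Delta_5(R^{-1}v)=R^{-3}\MM v$, so that \eqref{5D} gives $\MM(g/y)=ah/y$. Hence
\[
\MM\Bigl(\frac{4A}y(g+g_s)\Bigr)=a(2+a+d)(h+h_s)=a\bigl[(2+a+d)(\chi+\chi_s)+3e-3a\chi\bigr].
\]
On the other hand $y^2L_0y^{-2}=3d-8\tau/y=d-2a+4$, and therefore
\[
\MM(a\chi)=a\bigl[-L_4\chi-\chi_{ss}-\chi_s+(2a-d-2)\chi\bigr].
\]
In the sum of these two identities the multiples of $\chi$ cancel. By \eqref{eqchi}, what remains is
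$\MM e=a(N+d\chi_s)$.
\end{proof}

We need two Poincar\'e inequalities that are uniform in $A$.
We write $\bar\chi=\int m\chi\,d\tau/\int m\,d\tau$ and $\tilde\chi=\chi-\bar\chi$.

\begin{lemma}
\label{poinc}
For all smooth functions $\chi$ and $e$ on $[-1,1]$,
\[
\int\frac my\,\tilde\chi^2\,d\tau\le C\int m(1-\tau^2)\chi_\tau^2\,d\tau,\qquad
\min_{c\in\R}\int my\,(e-c)^2\,d\tau\le C\int(1-\tau^2)e_\tau^2\,d\tau .
\]
\end{lemma}

\begin{proof}
We use the M\"obius transformation $\sigma=(A\tau-1)/y$ of $[-1,1]$, for which
\[
d\sigma=\frac a2\,d\tau,\qquad 1-\sigma^2=\frac a2(1-\tau^2),\qquad A+\sigma=\frac{A^2-1}{y}.
\]
We have $my=2an\le4a$ and $(1-\tau^2)e_\tau^2\,d\tau=(1-\sigma^2)e_\sigma^2\,d\sigma$.
So the second inequality follows from the spectral gap of the Legendre operator.
The first one becomes
\[
\int(1-\sigma^2)(A+\sigma)\tilde\chi^2\,d\sigma\le CD,\qquad D=\int(1-\sigma^2)^2(A+\sigma)^2\chi_\sigma^2\,d\sigma,
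\]
and $\bar\chi$ is the mean of $\chi$ for the measure $(1-\sigma^2)\,d\sigma$.
Let $v=\chi-\chi|_{\sigma=0}$. Then
\[
\int_{-1}^0(A+\sigma)^2v^2\le\int_{-1}^0\bigl((1+\sigma)(A+\sigma)^2\bigr)_\sigma v^2
=-2\int_{-1}^0(1+\sigma)(A+\sigma)^2vv_\sigma,
\]
and $\int_0^1v^2=2\int_0^1(1-\sigma)vv_\sigma$.
By the Cauchy--Schwarz inequality, $\int_{-1}^1(A+\sigma)^2v^2\le CD$.
As $1-\sigma^2\le2(A+\sigma)$, this bounds both $\int(1-\sigma^2)(A+\sigma)v^2$ and $\bar v^2$ by $CD$.
We conclude by writing $\tilde\chi=v-\bar v$.
\end{proof}

\begin{proposition}
\label{propen}
There is an absolute constant $\gamma>0$ such that, for all $u\in\CC(A)$ and $s_0\in\R$,
with $\rho(s)=1/\cosh\bigl(\gamma(s-s_0)\bigr)$,
\begin{equation}
\label{energy}
\iint\rho\,m\bigl[(1+a)\chi_s^2+(1-\tau^2)\chi_\tau^2\bigr]\,d\tau\,ds
\le C\iint\rho\,|N|\bigl(a|e|+m|\chi_s|+m|\tilde\chi|\bigr)\,d\tau\,ds .
\end{equation}
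\end{proposition}

\begin{proof}
Let $0<\gamma\le1/2$, so that $|\rho'|,|\rho''|\le\gamma\rho$.
For fixed $A$ all the functions involved are bounded together with their derivatives,
which justifies the integrations by parts below.
Denote by $\FF$ the integral on the right-hand side of \eqref{energy}, and set
\[
\EE=\iint\rho\bigl[3(1-\tau^2)e_\tau^2+3e^2+m(1+a)\chi_s^2\bigr],\qquad
\DD=\iint\rho\,m(1-\tau^2)\chi_\tau^2 .
\]
Since $-L_0e=-\bigl((1-\tau^2)e_\tau\bigr)_\tau+2\tau e_\tau$, we have
\[
\int e\,(2-L_0)e\,d\tau=\int\bigl[(1-\tau^2)e_\tau^2+e^2\bigr]\,d\tau+e^2|_{\tau=1}+e^2|_{\tau=-1}.
\]
Moreover $-\int\rho\,e(e_{ss}+e_s)\,ds=\int\bigl[\rho e_s^2+\frac12(\rho'-\rho'')e^2\bigr]ds$.
Multiplying \eqref{eqe} by $3\rho e$ we therefore get
\[
3(1-\gamma)\iint\rho\bigl[(1-\tau^2)e_\tau^2+e^2\bigr]-3\iint\rho\,m\chi_se\le3\iint\rho\,aNe .
\]
Multiplying \eqref{eqchi} by $\rho m\chi_s$ we get
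\[
\iint\rho\,m(1+a)\chi_s^2+\frac12\iint\rho'm\bigl[\chi_s^2-(1-\tau^2)\chi_\tau^2\bigr]
+3\iint\rho\,m\chi_se=\iint\rho\,mN\chi_s .
\]
When we add these relations the coupling terms cancel, and we obtain
\begin{equation}
\label{en1}
\EE\le\gamma\DD+6\FF .
\end{equation}

To estimate $\DD$ we multiply \eqref{eqchi} by $\rho m\tilde\chi$. As $\int m\tilde\chi\,d\tau=0$, we can replace
$\chi_{ss}$ by $\tilde\chi_{ss}$, and $e$ by $e-c(s)$, where $c(s)$ realizes the minimum in Lemma~\ref{poinc}. Thus
\[
\DD+\iint\rho\,m\tilde\chi_s^2=\frac12\iint\rho''m\tilde\chi^2
+\iint\rho\,m\tilde\chi\bigl[N-3(e-c)-(1+a)\chi_s\bigr].
\]
We have $y\le3$ and $y(1+a)\le9$. The Cauchy--Schwarz inequality, with the weights $m/y$ and $my$, and Lemma~\ref{poinc} give
\[
\DD\le C\gamma\DD+C(\DD\EE)^{1/2}+\FF ,
\]
with an absolute constant $C$. For small $\gamma$ it follows that $\DD\le C(\EE+\FF)$.
Together with \eqref{en1}, and after reducing $\gamma$ once more, this yields $\EE+\DD\le C\FF$.
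\end{proof}

\section{Rigidity and asymptotic profiles}
\label{sec6}

Estimate \eqref{energy} controls neither enough derivatives nor enough decay in $Y$ to be closed directly.
We recover both by interpolating with the bounds of Lemma~\ref{smooth}.
The exponent $3/2$ in \eqref{delta} is chosen so that the resulting inequality is still superlinear.

\begin{proposition}
\label{propgap}
If $\eps$ is small enough, every $u\in\CC(A)$ with $\delta\le1$ satisfies
\[
\delta\le C\bigl(\delta^{9/8}+\eps^{1/4}\delta\bigr).
\]
\end{proposition}

\begin{proof}
We can assume $\delta>0$. We write $X\preceq\delta^p$ if, for every $\nu>0$, we have $X\le C_\nu\delta^{p-\nu}$,
with $C_\nu$ independent of $A$ and $u$. We also use the weighted norms
\[
\|v\|_j=\max_{|\alpha|\le j}\,\sup_\Sigma\,Y^{-3/2}|\partial_{s,t}^\alpha v|,
\]
which are equivalent to $|Y^{-3/2}v|_j$. An estimate containing the index $j$ is meant for every $j$, with constants depending on $j$.
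The Gagliardo--Nirenberg inequalities on a square imply the following principle:
\begin{equation}
\label{interp}
\begin{gathered}
\hbox{if $|v|_j\le C$, and $\|v\|_{L^2(Q)}\preceq\delta^p$ uniformly over unit squares $Q\subset\Sigma$,}\\
\hbox{then $|v|_j\preceq\delta^p$.}
\end{gathered}
\end{equation}

\medskip\noindent
{\it Step 1. Size of the nonlinear term.\/}
By \eqref{delta}, Lemma~\ref{smooth} and \eqref{interp}, we have $\|h\|_j\preceq\delta$.
Since $|h|\le\min(\delta Y^{3/2},C)\le C\delta^{2\lambda/3}Y^\lambda$ for $0<\lambda<1$,
Lemma~\ref{barrier} and \eqref{interp} give
\begin{equation}
\label{estg}
|g|_j\preceq\delta^{2/3},\qquad|k|_j\preceq\delta^{2/3}.
\end{equation}
We also have $|h|\le C\eps^{-2/3}\delta\,Y^{5/6}$, because $Y\le3/\eps$. Lemma~\ref{barrier} then gives a second bound, linear in $\delta$:
\begin{equation}
\label{estg2}
\sup|g|\le C\eps^{-2/3}\delta .
\end{equation}
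By \eqref{defN}, $yN=-k_t(h_s-3h)+(k+k_s)(h_t-3h)$. Therefore
\begin{equation}
\label{estN}
\|yN\|_j\preceq\delta^{5/3}.
\end{equation}

\medskip\noindent
{\it Step 2. The derivatives of $\chi$.\/}
From $\|h\|_1\preceq\delta$, $|h|_1\le C$ and \eqref{estg} we get $(|\chi|+|\chi_s|)/Y\preceq\delta^{2/3}$.
The mean of $Y$ for the measure $m\,d\tau$ is bounded, since this measure is proportional to $nY^{-2}\,dt$.
Hence $|\tilde\chi|/Y\preceq\delta^{2/3}$ as well.
By \eqref{chie} and \eqref{elem}, $y|e|\preceq\delta^{2/3}$. As $m\le4a/y$ and $y=\eps Y$, it follows that
\[
\frac\eps a\bigl(a|e|+m|\chi_s|+m|\tilde\chi|\bigr)\preceq\delta^{2/3},\qquad
\hbox{while}\qquad \eps\,Y^{-1/2}|N|\preceq\delta^{5/3}
\]
by \eqref{estN}. Moreover $\int aY^{1/2}\,d\tau\le6\int_1^\infty Y^{-3/2}\,dY<\infty$.
So $\eps^2$ times the right-hand side of \eqref{energy} is $\preceq\delta^{7/3}$, uniformly in $s_0$.
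On the left-hand side, we have the following identities between measures:
\[
\eps^2m(1-\tau^2)\chi_\tau^2\,d\tau=4(A+1)\,n^2Y^{-3}\chi_t^2\,dt,\qquad
\eps^2ma\,\chi_s^2\,d\tau=8(A+1)^2\,nY^{-4}\chi_s^2\,dt .
\]
Since $n\ge n^2/2$, Proposition~\ref{propen} and \eqref{interp} give
\[
|nY^{-3/2}\chi_t|_j+|nY^{-2}\chi_s|_j\preceq\delta^{7/6}.
\]
By \eqref{nt}, $n$ vanishes only on $\partial\Sigma$, to first order and uniformly in $A$.
Taylor's formula then shows that $|v|_j\le C|nv|_{j+1}$, so the factor $n$ can be dropped.
Let $\chi_0(s)$ be the value of $\chi$ at $t=0$. Integrating in $t$, we conclude that
\begin{equation}
\label{estchi}
\|\chi-\chi_0\|_j\preceq\delta^{7/6},\qquad|\chi_0'|_j\preceq\delta^{7/6}.
\end{equation}

\medskip\noindent
{\it Step 3. Reduction to the function $\chi_0$.\/}
Equation \eqref{eqchi} can be written as
\[
3ye=yN+n\chi_{tt}+(4\tau-5n)\chi_t+y\chi_{ss}-y(1+a)\chi_s .
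\]
Hence $\|ye\|_j\preceq\delta^{7/6}$, by \eqref{estN} and \eqref{estchi}. Let
\[
g_*=-\frac{ay}{4A}=-\frac{A+1}{2AY},\qquad g^\sharp=g-\chi_0\,g_* .
\]
(The function $g_*$ corresponds to a variation of the parameter $A$ in Landau's family.)
The definition of $e$ gives
\[
g^\sharp+g^\sharp_s=\frac{ye}{4A}+(\chi-\chi_0)g_*-\chi_0'g_* .
\]
On bounded functions, $1+\partial_s$ is inverted by convolution with $e^{-s}\mathbf 1_{s>0}$. Therefore
\begin{equation}
\label{estgs}
\|g^\sharp\|_j\preceq\delta^{7/6}.
\end{equation}
Now $h=(1+3g_*)\chi_0+(\chi-\chi_0)+3g^\sharp$ and $9/8<7/6$, so that
\begin{equation}
\label{red}
\delta\le C\sup|\chi_0|+C\delta^{9/8}.
\end{equation}

\medskip\noindent
{\it Step 4. Use of the net force.\/}
We apply \eqref{force} to $u$ and to $U^b$, with $\kappa$ a translate of a fixed function, supported in $[s_0,s_0+1]$.
We subtract the two identities and multiply by $\eps$.
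Since $f_\tau^2-(2-a)^2=-2ak_\tau+4k_\tau+k_\tau^2$, we get
\begin{equation}
\label{bal}
0=2\int\kappa\,J(g)\,ds+\mathcal R_1+\mathcal R_2,
\end{equation}
where
\[
J(v)=-\eps\int_{-1}^1\tau a\,(2nv)_\tau\,d\tau=2(A+1)\int_0^T\tau\,Y^{-2}(2nv)_t\,dt .
\]
Here $\mathcal R_2$ collects the terms quadratic in $k$, and $\mathcal R_1$ the other linear terms:
\[
\mathcal R_1=\eps\iint\Bigl[4\kappa\tau k_\tau-\frac{2\kappa\tau}{y}(k+k_s)
-\frac{\kappa+\kappa'}2\bigl((2-a)(k+k_s)+2nk_\tau\bigr)+(3\kappa+\kappa')\,nah\Bigr]d\tau\,ds .
\]
In $\mathcal R_1$ we integrate by parts to remove all the derivatives from $k$, recalling that $k=0$ at $\tau=\pm1$.
By \eqref{estg2},
\[
|\mathcal R_1|\le C\eps\sup|g|\int\Bigl(\frac1y+a\Bigr)d\tau+C\eps\delta\int aY^{3/2}\,d\tau
\le C\Bigl(\eps^{1/3}\log\frac3\eps+\eps^{1/2}\Bigr)\delta\le C\eps^{1/4}\delta .
\]
The quantities $k_\tau^2$, $(k+k_s)^2/(1-\tau^2)$ and $|k_\tau(k+k_s)|$ are all bounded by $C|g|_1^2\,y^{-2}$.
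As $\eps\int y^{-2}d\tau\le1$, estimate \eqref{estg} gives $|\mathcal R_2|\preceq\delta^{4/3}$.

For the main term, we observe that $|J(v)|\le C\|v\|_1$, because $\int_0^TY^{-1/2}dt\le2$.
By \eqref{estchi} and \eqref{estgs},
\[
\Bigl|\int\kappa\,J(g)\,ds-\chi_0(s_0)J(g_*)\Bigr|\preceq\delta^{7/6}.
\]
Finally, by dominated convergence,
\[
\lim_{\eps\to0}J(g_*)=-16\int_1^\infty Y^{-2}\bigl(Y^{-1}-Y^{-2}\bigr)_Y\,dY=-\frac83 .
\]
Thus $|J(g_*)|\ge1$ for small $\eps$, and \eqref{bal} yields $|\chi_0(s_0)|\le C(\delta^{9/8}+\eps^{1/4}\delta)$ for every $s_0$.
The conclusion follows from \eqref{red}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{theomain}]
After a reflection in $z$, we can assume that $b=\beta(A)e_z$. If $b_0$ is large, then $\eps=A-1$ is small, and $u\in\CC(A)$.
By Proposition~\ref{propclose} we can choose $b_0$, depending only on $(C_j)$, so large that Proposition~\ref{propgap} applies
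and that $C(\delta^{1/8}+\eps^{1/4})\le1/2$, where $C$ is the constant of that proposition.
Then $\delta\le\delta/2$, so that $h=0$. By Lemma~\ref{barrier} also $g=0$. Hence $u=U^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoas}]
Let $u_\lambda(x)=\lambda u(\lambda x)$, with $\lambda\to\infty$ in the first case and $\lambda\to0$ in the second.
By \eqref{crit} and interior regularity \cite{ST}, this family and the corresponding pressure gradients are
precompact in $C^\infty_{\rm loc}(\R^3\setminus\{0\})$.
The net force and the bounds \eqref{crit} and \eqref{dom} are invariant under scaling and pass to the limit.
So every limit satisfies the assumptions of Theorem~\ref{theomain}, and equals $U^b$.
It follows that $u_\lambda\to U^b$ uniformly on the unit sphere, which is the required asymptotic formula.
\end{proof}

\end{document}
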